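\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{conjecture}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Div}{div}
\newcommand{\heading}[1]{\medskip\noindent{\textbf{\sffamily #1}}}
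\newcommand{\step}[1]{\medskip\emph{Step #1}.}

\title{ACC for lengths of Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The length of a Fano variety is the least anticanonical degree of a curve on it. Fujino and Ishitsuka conjectured that the lengths of $\QQ$-factorial log canonical Fano varieties of Picard number one and fixed dimension satisfy the ascending chain condition. We prove this conjecture in dimension three, more generally for pairs with coefficients in a DCC set. We also show that every accumulation point of the lengths of such threefolds is rational.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties are defined over $\CC$.

\heading{Lengths of Fano varieties.}
Let $(X,B)$ be a projective log canonical (lc) pair with $-(K_X+B)$ ample, where $X$ is $\QQ$-factorial and has Picard number one. Its \emph{length} is
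\[ l(X,B):=\min\{-(K_X+B)\cdot C \mid C\subset X \text{ is an irreducible curve}\}. \]
We put $l(X):=l(X,0)$, and write $\mathcal L_n$ for the set of all $l(X)$ with $\dim X=n$. The cone theorem gives $\mathcal L_n\subset(0,2n]$. Fujino and Ishitsuka proposed that lengths behave like log canonical thresholds.

\begin{conjecture}[\cite{FI}]\label{conj}
For every $n$, the set $\mathcal L_n$ satisfies the ascending chain condition (ACC).
\end{conjecture}

They settled the toric case.

\begin{theorem}[\cite{FI}]
The lengths of $n$-dimensional $\QQ$-factorial toric Fano varieties of Picard number one satisfy the ACC.
\end{theorem}

Two later results bear on the conjecture. For fixed $\epsilon>0$, the $\epsilon$-lc Fano varieties of dimension $n$ are bounded \cite{BAB}, so they have only finitely many lengths. Fano indices satisfy the ACC \cite[Corollary 1.10]{HMX}, and the length is an integer multiple of the index. This does not imply the conjecture, because the index may be very small and the integer very large.

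\heading{Main results.}
We prove Conjecture~\ref{conj} in dimension three, and we allow a boundary whose coefficients satisfy the descending chain condition (DCC).

\begin{theorem}\label{main}
Let $I\subset[0,1]$ be a DCC set. Consider the projective lc pairs $(X,B)$ such that
\begin{itemize}
\item $X$ is a $\QQ$-factorial threefold of Picard number one,
\item $-(K_X+B)$ is ample, and
\item the coefficients of $B$ belong to $I$.
\end{itemize}
Their lengths $l(X,B)$ satisfy the ACC. In particular, $\mathcal L_3$ satisfies the ACC.
\end{theorem}

The singularities of $X$ need not be isolated or klt. As far as we know, the conjecture was open even for klt threefolds. The proof also describes how lengths can accumulate.

\begin{theorem}\label{accum}
Every accumulation point of $\mathcal L_3$ is rational. Moreover, for fixed $c,v>0$, only finitely many elements of $\mathcal L_3\cap[c,\infty)$ are lengths of threefolds with $(-K_X)^3\le v$.
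\end{theorem}

We do not prove Conjecture~\ref{conj} for $n\ge4$. Our argument relies on the fact that divisors on $X$ are surfaces.

\heading{Two ways for the volume to grow.}
The following examples model the two unbounded cases in the proof.

\begin{example}
The threefold $\PP(1,1,r,r)$ has length $2+2/r$. It carries a pencil of planes whose degree stays bounded as $r$ grows. The threefold $\PP(1,1,1,r)$ has length $1+3/r$. It is swept out by the rulings through its vertex, and these become affine lines once the vertex is removed.
\end{example}

In both examples a moving curve computes the length, and the term tending to zero is a log discrepancy. In general the shortest curve may be rigid, and it may lie in a locus where $K_X$ has very large Cartier index. The main task is to show that its degree, divided by the degree of a suitable moving class, belongs to a finite set.

\heading{Structure of the paper.}
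Section~\ref{s-pre} fixes notation and states the results that we quote. Section~\ref{s-surf} bounds the numerical invariants of surfaces of bounded degree in $X$. Sections~\ref{s-vol}, \ref{s-pencil} and \ref{s-ruling} compute the length in three cases: bounded volume, a pencil of bounded degree, and a ruling by affine lines. Section~\ref{s-main} shows that these cases suffice and proves the two theorems.

\heading{Sketch of the proof.}
Put $H=-K_X$. We may assume that all curves have $H$-degree at least a fixed $c>0$. A minimal model program (MMP) on a resolution of $X$ ends with a Mori fibre space whose general fibre is bounded. This is a familiar way to reduce to bounded Fano varieties; see for instance \cite{Jiang,BQ}. The dimension of the fibre gives three cases.

\emph{Case 1: the fibre is a threefold.} Then $H^3$ is bounded. We bound the singularities of $X$ in codimension two, using a count of sections similar to the lower bounds for local volumes in \cite{HQZ}. We then compute the length on a surface of bounded degree.

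\emph{Case 2: the fibre is a surface.} Then $X$ has a pencil of surfaces of bounded degree. Each member imposes linear equations, drawn from a finite list, on the degrees of the base curves. Some of these come from comparing self-intersections on the member and on a nearby one, as in Koll\'ar's numerical criteria for divisors in families \cite[Chapter 5]{Kol23}. Every solution of all the equations comes from $H^2(X,\QQ)=\QQ$. So the ratios of the degrees lie in a finite set.

\emph{Case 3: the fibre is a curve.} Then $X$ is ruled by affine lines, and the equations come from the degenerations of the rulings. Their solutions again form a line. The canonical bundle formula bounds the number of unknowns.

\section{Preliminaries}\label{s-pre}

We follow the terminology of \cite{KM,Kol13}. The log discrepancy of a divisor $E$ over a pair $(X,B)$ is $a(E,X,B)$. Curves are irreducible unless stated otherwise.

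\subsection{The class $\cF_c$}
Fix $c\in(0,1]$. Let $\cF_c$ be the class of $\QQ$-factorial lc Fano threefolds $X$ of Picard number one with $l(X)\ge c$. For $X\in\cF_c$ put $H:=-K_X$. Pullbacks of $H$ are also denoted by $H$. For a divisor $D$ on $X$, define $\tau(D)$ by
\[ D\equiv\tau(D)H. \]
Choose a curve $C_0$ with $H\cdot C_0=l(X)$. Then $l(X,B)=-(K_X+B)\cdot C_0$, and we use this formula as a definition for any boundary $B$.

A quantity is \emph{bounded} if its absolute value is bounded in terms of $c$ and of the number $v$, when $v$ occurs in the statement at hand. An object \emph{belongs to a finite list} if it lies in a finite set depending only on the same data.

\begin{definition}\label{type}
Let $N$ be a positive integer and let $\delta\ge0$. We say that $X\in\cF_c$ has \emph{type $(N,\delta)$} if there is an integer $k$ with the following property. For every boundary $B=\sum b_iB_i$ with $(X,B)$ lc, there are integers $n_i\ge0$ such that
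\[ 0\le l(X,B)-\frac{k-\sum n_ib_i}{N}\le\delta. \]
\end{definition}

\subsection{Cone theorem and vanishing}\label{cone}
On a projective lc variety of dimension $n$, each $K$-negative extremal ray is spanned by a curve of anticanonical degree at most $2n$ \cite[Theorem 1.1]{Fuj11}. So $l(X)\le6$ for $X\in\cF_c$. Suppose that $V$ is projective and lc, that $\dim V\le3$, and that $V\to X$ is a morphism with $K_V$ nef over $X$. No $K_V$-negative curve is contracted, so
\begin{equation}\label{nef}
K_V+\mu H \text{ is nef for all } \mu\ge 6/c.
\end{equation}
From now on $\mu$ is a fixed integer greater than $6/c$.

If $D$ is a Weil divisor on $X$ and $D-K_X$ is ample, then $H^i(X,\cO_X(D))=0$ for $i>0$ \cite[Theorem 5.6.4]{Fuj17}. Taking $D=0$ gives
\begin{equation}\label{rank}
\Cl(X)_\QQ=\Pic(X)_\QQ=H^2(X,\QQ)=\QQ\cdot H.
\end{equation}

\subsection{A Mayer--Vietoris sequence}
Let $p\colon V'\to V$ be a morphism of reduced projective schemes which is a homeomorphism over the complement of a closed subset $\Sigma\subset V$. Then the sequence
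\begin{equation}\label{MV}
H^2(V,\QQ)\to H^2(V',\QQ)\oplus H^2(\Sigma,\QQ)\to H^2(p^{-1}\Sigma,\QQ)
\end{equation}
is exact. On a projective scheme of dimension at most one, a class in $H^2$ is the same thing as a choice of degree on each curve.

\subsection{Surface singularities}\label{surfsing}
Let $V$ be the minimal resolution of a normal surface germ, with exceptional curves $C_i$. Let $\Theta\ge0$ be a $\QQ$-divisor on $V$ without exceptional components. Define $d_i$ by requiring $K_V+\Theta+\sum d_iC_i$ to have degree zero on each $C_j$. The negativity lemma gives $d_i\ge0$. Since $-C_i^2\le K_V\cdot C_i+2$, intersecting with $C_i$ gives
\begin{equation}\label{coef}
d_i\ge\frac{K_V\cdot C_i+\Theta\cdot C_i}{K_V\cdot C_i+2}.
\end{equation}
Thus $d_i\ge1/3$ if $K_V\cdot C_i>0$, and $d_i\ge1/2$ if $\Theta\cdot C_i\ge1$.

Suppose that the germ is lc and has more than nine exceptional curves. By the classification in \cite[\S3.3]{Kol13}, these curves are smooth and rational. Their dual graph is a chain, a cycle, or a chain with two $(-2)$-curves attached at one end or at each end. Give the attached curves the weight $z_i=1$ and all other curves the weight $z_i=2$. Then
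\begin{equation}\label{antinef}
\Big(\sum z_iC_i\Big)\cdot C_j\le0\quad\text{for all } j.
\end{equation}

The \emph{transversal singularity} of $X$ along a curve $J$ is the germ of a general hyperplane section at one of its points on $J$. It is lc.

\subsection{Anticanonical systems}
We quote two theorems of Birkar. Fix $n$ and $\epsilon>0$.
\begin{itemize}
\item The $\epsilon$-lc Fano varieties of dimension $n$ have anticanonical volume bounded in terms of $n,\epsilon$ \cite[Theorem 1.1]{BAB}.
\item There is $m=m(n,\epsilon)$ with the following property. If $V$ is projective and $\epsilon$-lc of dimension $n$, and $N$ is a nef and big integral divisor with $N-K_V$ pseudo-effective, then $|mN|$ is birational \cite[Theorem 1.1]{Pol}.
\end{itemize}

\begin{lemma}\label{birat}
There is a positive integer $m_0$ depending only on $c$ such that $|-m_0K_X|$ is birational for every $X\in\cF_c$. In particular, $H^3\ge m_0^{-3}$.
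\end{lemma}

\begin{proof}
Let $\pi\colon W\to X$ be a log resolution. Applying \eqref{nef} to a minimal model of $W$ over $X$ shows that $K_W+\mu H$ is big. Put
\[ M:=\pi^*(-\mu K_X),\qquad \Delta:=\lceil2M\rceil-2M,\qquad N:=2K_W+\lceil 2M\rceil. \]
The divisor $\Delta$ is exceptional. For a general $0\le M'\sim_\QQ M$ with small coefficients, the pair $(W,\frac12\Delta+M')$ is $\frac12$-lc, and its log canonical divisor is $\QQ$-linearly equivalent to the big divisor $\frac12N$.

Let $W'$ be a minimal model of this pair \cite{BCHM}, and let $N'$ be the pushforward of $N$. Then $W'$ is $\frac12$-lc, $N'$ is nef, big and integral, and $N'-K_{W'}$ is pseudo-effective. So $|mN'|$, and hence $|mN|$, is birational for a fixed $m$. Finally, $\pi_*N=-2(\mu-1)K_X$.
\end{proof}

\section{Surfaces of bounded degree}\label{s-surf}

Let $S$ be a prime divisor on $X\in\cF_c$, and let $\nu\colon\wt S\to S$ be the minimal resolution of its normalisation. Adjunction \cite[\S4.1]{Kol13} and the negativity lemma give
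\[ K_{\wt S}+\Delta\sim_\QQ\nu^*(K_X+S)\equiv(\tau(S)-1)H,\qquad\Delta\ge0, \]
where $\Delta$ pushes forward to the different. A curve on $\wt S$ is \emph{special} if $\nu$ contracts it or maps it into $\Sing X\cup\Sing S$.

A special curve which is not contracted has coefficient at least $1/2$ in $\Delta$. Indeed, the different is computed on a general hyperplane section. If $X$ is singular along the image of the curve, the bound follows from \eqref{coef}. Otherwise the curve lies in the conductor and its coefficient is at least one. Also by \eqref{coef}, a contracted curve $\Gamma$ either has $K_{\wt S}\cdot\Gamma=0$ or has coefficient at least $1/3$.

\begin{proposition}\label{surface}
Let $v>0$. Let $S$ be a prime divisor on $X\in\cF_c$ with $\tau(S)\le v$ and $H^2\cdot S\le v$. Then:
\begin{enumerate}
\item $1/(H^2\cdot S)$ and $H\cdot\Delta$ are bounded;
\item the number of special curves is bounded, and so are $H\cdot\Gamma$, $K_{\wt S}\cdot\Gamma$ and $\Gamma\cdot\Gamma'$ for all special curves $\Gamma,\Gamma'$;
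\item every curve $C\subset S$ is the image of a curve on $\wt S$ of bounded degree over $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $K=K_{\wt S}$ and $h=H^2\cdot S$. The divisor $P:=K+\mu H$ is nef by \eqref{nef}.

\step1 We prove (1). From $P\cdot H\ge0$ and $\Delta\cdot H\ge0$ we get $-\mu h\le K\cdot H\le vh$. Then $P^2\ge0$ and the Hodge index theorem give
\[ -(2\mu v+\mu^2)h\le K^2\le(\mu+v)^2h. \]
So $K\cdot H$, $K^2$, $H\cdot\Delta$ and $P\cdot\Delta$ are bounded.

If $K^2\neq0$, the last display bounds $h$ from below. If $\tau(S)\ge1/2$, then $h\ge H^3/2$ and Lemma~\ref{birat} applies. In the remaining case $K^2=0$ and $K\cdot H<0$. So $\wt S$ is rational or is a $\PP^1$-bundle over an elliptic curve. In both cases $-2K$ is numerically equivalent to an effective integral divisor. For rational surfaces this follows from Riemann--Roch. For an elliptic ruled surface of invariant $e\ge0$, we have $-K\equiv2\sigma+ef$, with $\sigma$ a minimal section and $f$ a fibre. For $e=-1$, the surface is the symmetric square of an elliptic curve, and $-2K$ is the class of a general fibre of its elliptic fibration. Therefore $2\mu h\ge-2K\cdot H\ge c$.

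\step2 We bound the Picard number of $\wt S$. If $\wt S$ is birationally ruled, it is at most $10-K^2$. Otherwise $\chi(\cO_{\wt S})\ge0$, so $q\le p_g+1$, and by Noether's formula it is enough to bound $p_g$.

Assume $p_g\ge2$ and let $M$ be the moving part of $|K|$. Then $H\cdot M\le H\cdot K$ is bounded. If $|M|$ is composed with a pencil, then $H\cdot M\ge(p_g-1)c$. If not, then $(H\cdot M)^2\ge M^2h\ge(p_g-2)h$. In either case $p_g$ is bounded.

\step3 We prove (2) and (3). Step 2 bounds the number of contracted curves. The other special curves have $H$-degree at least $c$, and the sum of their degrees is at most $2H\cdot\Delta$. This bounds their number and their degrees.

Every special curve has $0\le P\cdot\Gamma\le3P\cdot\Delta$. So $K\cdot\Gamma$ is bounded, and $\Gamma^2\ge-2-K\cdot\Gamma$ is bounded from below. The Hodge index theorem and (1) bound $\Gamma^2$ and $(\Gamma+\Gamma')^2$ from above. This proves (2).

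A curve $\Gamma$ mapping onto $C$ is either birational to $C$ or special. In the second case its degree over $C$ is at most $H\cdot\Gamma/c$.
\end{proof}

\section{Lengths of threefolds of bounded volume}\label{s-vol}

In this section $X\in\cF_c$ and $H^3\le v$. Put $A:=-m_0K_X$. By Lemma~\ref{birat} there are sections $s_0,\dots,s_3$ of $\cO_X(A)$ which define a dominant rational map $\varphi\colon X\dashrightarrow\PP^3$. Proposition~\ref{surface} applies to every prime divisor $S$ with $\tau(S)$ bounded.

\begin{lemma}\label{transversal}
For every curve $J\subset\Sing X$, the intersection matrix of the minimal resolution of the transversal singularity along $J$ belongs to a finite list.
\end{lemma}

\begin{proof}
Let $g\colon X'\to X$ be a minimal model over $X$ of a resolution. Since $X'$ is terminal and $K_{X'}$ is $g$-nef, $g$ induces the minimal resolution of a general hyperplane section. Let $C_i$ be the exceptional curves of the transversal singularity along $J$.

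\step1 We bound $\sum_iK_{X'}\cdot C_i$. Write $K_{X'}=-H-D$, where $D\ge0$ is exceptional. By \eqref{nef},
\[ 0\le(K_{X'}+\mu H)^2\cdot H=(\mu-1)^2H^3+D^2\cdot H. \]
We compute $-D^2\cdot H$ on a general hyperplane section. Each singular curve contributes a non-negative amount. By \eqref{coef}, the curve $J$ contributes at least $\frac13(H\cdot J)\sum_iK_{X'}\cdot C_i$. As $H\cdot J\ge c$, the sum is bounded.

So the numbers $C_i^2$ are bounded, and all but boundedly many $C_i$ are $(-2)$-curves. The matrix is negative definite, so it remains to bound its size. We may assume that the size exceeds nine. By \S\ref{surfsing}, it is then enough to bound $n\ge2$ whenever there is a chain of $(-2)$-curves
\[ C_{-n+1},\dots,C_{n-1}. \]
After passing to an \'etale neighbourhood of a general point of $J$, each $C_i$ is a fibre of a prime divisor $V_i$ dominating $J$. We use this neighbourhood only for local computations.

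\step2 We show that if $T\ge0$ is a Weil divisor on $X$ with $\tau(T)$ bounded, then the coefficients $\ord_{V_i}T$ of $g^*T$ are bounded. By Proposition~\ref{surface}(1), the sum of the coefficients of $T$ is bounded. So we may assume that $T=S$ is prime.

Put $m_i=\ord_{V_i}S$. Suppose that the strict transform of $S$ meets $C_i$. Since $D\ge0$, the different on $S$ then has a coefficient which is at least $m_i$. Hence $m_i\le t:=H\cdot\Delta/c$, and $t$ is bounded. Consider $\sum(tz_i-m_i)C_i$, with $z_i$ as in \eqref{antinef}. Its coefficients are non-negative along the curves which meet the strict transform of $S$, and its degree is non-positive on the other curves. By the negativity lemma it is effective. So $m_i\le2t$ for all $i$.

\step3 We produce many local functions of small order at a general point $y$ of $V_0$. Put $x=g(y)$. Let $A_j$ be the divisor of $s_j$, numbered so that $\ord_{V_0}A_0$ is minimal. The functions $t_j=s_j/s_0$ are regular at $y$. The form $\omega=dt_1\wedge dt_2\wedge dt_3$ has divisor $R-4A_0$ on $X$, where $R\ge0$ and $\tau(R)=4m_0-1$. Since $a(V_0,X,0)\le1$, the number
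\[ e:=\ord_y\omega=\ord_{V_0}\omega\le\ord_{V_0}R \]
is bounded by Step 2.

Let $p\ne0$ be a polynomial of degree at most $m$ on $\CC^3$. Then $|p|^{-2s}$ is locally integrable for $0<s<1/m$. By change of variables, $|p(t)|^{-2s}|\omega|^2$ is integrable near $y$. It follows that $\ord_yp(t)\le(e+3)m$.

Take $m$ so that $mA$ is Cartier. The sections $s_0^mp(t)$ give a subspace of $\cO_{X,x}$ of dimension at least $m^3/6$. All its non-zero elements have order at most $\gamma m$ at $y$, where $\gamma:=\lceil\ord_{V_0}A_0\rceil+e+3$ is bounded.

\step4 We bound the dimension of this subspace from above. Let $\mathfrak b_j\subset\cO_{X,x}$ be the ideal of functions of order at least $j$ along $V_0$. The orders $u_i$ of a regular function along the $V_i$ satisfy $2u_i\ge u_{i-1}+u_{i+1}$ for $|i|<n$, where we put $u_{\pm n}=0$. So $u_{\pm1}\ge(1-1/n)u_0$.

Thus, at the generic point of $J$, the quotient $\mathfrak b_j/\mathfrak b_{j+1}$ embeds in the space of sections of a line bundle of degree at most $2j/n$ on the generic fibre of $V_0\to J$. Consequently $\cO_{X,x}/\mathfrak b_\lambda$ has length at most $\lambda^2/n+\lambda$ at the generic point of $J$.

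This ring is one-dimensional and has no embedded primes. Let $w\in\cO_{X,x}$ restrict to a uniformiser of $J$. Then the ideal $\mathfrak b_\lambda+(w^\lambda)$ has colength at most $\lambda^3/n+\lambda^2$, and its elements have order at least $\lambda$ at $y$. Taking $\lambda=\gamma m+1$ and comparing with Step 3, we find
\[ m^3/6\le\lambda^3/n+\lambda^2. \]
Letting $m\to\infty$ gives $n\le6\gamma^3$.
\end{proof}

\begin{theorem}\label{bounded}
There is $N$ depending only on $c,v$ such that every $X\in\cF_c$ with $H^3\le v$ has type $(N,0)$.
\end{theorem}

\begin{proof}
It is enough to find a bounded $N$ such that $ND\cdot C_0\in\ZZ$ for every Weil divisor $D$.

First, $C_0$ lies on a prime divisor $S$ with $\tau(S)$ bounded. This is clear if $C_0\subset A_0$. Otherwise $\varphi(C_0)$ is a point or a curve of degree at most $A\cdot C_0\le6m_0$. It lies on a surface in $\PP^3$ of degree at most $6m_0$, and we take a component of the pullback of this surface.

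Change $D$ in its linear equivalence class so that $S$ is not a component. The coefficients of its restriction to the normalisation of $S$ are local intersection numbers on a general hyperplane section of $X$. They have bounded denominators by Lemma~\ref{transversal}. The other coefficients of $\nu^*D$ are determined by the intersection matrix of the contracted curves on $\wt S$. By Proposition~\ref{surface}(2), a bounded multiple of $\nu^*D$ is therefore integral. Now apply Proposition~\ref{surface}(3) to $C_0$.
\end{proof}

\section{Lengths of threefolds with a pencil of bounded degree}\label{s-pencil}

A \emph{pencil} will mean a one-dimensional linear system of Weil divisors whose general member is a prime divisor.

\begin{theorem}\label{pencil}
Let $v>0$. There is $N$ depending only on $c,v$ with the following property. Suppose that $X\in\cF_c$ has a pencil whose general member $F$ satisfies
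\[ H^2\cdot F\le v\quad\text{and}\quad\tau:=\tau(F)<\min\{1/7,\,c/v\}. \]
Then $X$ has type $(N,12\tau)$.
\end{theorem}

\begin{proof}
For $z\in\PP^1$, let $F_z$ be the support of the corresponding member, with its reduced structure. Proposition~\ref{surface} applies to all its components. The base locus $L$ is the intersection of any two distinct members. It supports an ample divisor on $F$, so it is a connected union of curves $L_1,\dots,L_b$. The pencil defines a morphism $X\setminus L\to\PP^1$.

\step1 We collect some properties of the members.

Let $S\ne S'$ be components of one or two members. Then $H\cdot S\cdot S'\le\tau v<c$. A curve in $S\cap S'$ which meets the smooth locus of $X$ would have coefficient at least one in the effective cycle $S\cdot S'$. So all curves in $S\cap S'$ lie in $\Sing X$. It follows that, for a component $S$ of $F_z$, every curve on $\wt S$ lying over $L\cup\Sing F_z$ is special. In particular $b$ is bounded.

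The restriction of another member to $\wt S$ is supported over $L$. Hence the span in $N^1(\wt S)_\QQ$ of the curves over $L$ contains $H$. By the Hodge index theorem, this span is non-degenerate and its orthogonal complement is negative definite. Since $K_{\wt S}\cdot H<0$, we also have $H^2(\wt S,\QQ)=N^1(\wt S)_\QQ$.

The divisor $-F_z-K_X$ is ample. The vanishing theorem in \S\ref{cone} gives
\[ H^1(F_z,\cO_{F_z})=H^2(F_z,\cO_{F_z})=0. \]
So $H^1(F_z,\QQ)=0$ and $H^2(F_z,\QQ)=\Pic(F_z)_\QQ$, and numerically trivial line bundles on $F_z$ are torsion. Thus a class in $H^2(F_z,\QQ)$ is determined by its pullbacks to the surfaces $\wt S$.

\step2 We explain when classes on the members come from $X$. Put
\[ Y:=\{(x,z)\mid x\in F_z\}\subset X\times\PP^1, \]
with projection $f\colon Y\to\PP^1$. It contains $L\times\PP^1$, and $Y\to X$ is an isomorphism over $X\setminus L$. Let $\pi\colon W\to X$ be a log resolution of $X$ and $L$ which factors through $Y$. Choose a dense open $U\subset\PP^1$ over which the members are prime, $R^2f_*\QQ$ is locally constant, and $(W,\Ex(\pi))$ is log smooth.

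For $t\in U$, call a class in $H^2(F_t,\QQ)$ \emph{basic} if its pullback to $\wt F_t$ is a combination of curves over $L$. One may equally use the fibre $W_t$ in place of $\wt F_t$. So the basic classes form a local subsystem over $U$. By Step 1, a basic class is determined by its degrees on $L_1,\dots,L_b$.

For any $z$, a class $\xi\in H^2(F_z,\QQ)$ extends over a small disc around $z$. The resulting classes $\xi_t$ have the same degrees on the $L_j$ as $\xi$. Call $\xi$ \emph{admissible} if $\xi_t$ is basic for $t\ne z$. It suffices to check this for one $t$. The class $H$ is admissible for every $z$.

\smallskip
\emph{Claim.} Let $x\in\QQ^b$. Suppose that every $F_z$ carries an admissible class with degree $x_j$ on $L_j$ for all $j$. Then $x$ is a multiple of $\lambda:=(H\cdot L_j)_j$.
\smallskip

Indeed, the local extensions agree over $U$, so they glue to a section of $R^2f_*\QQ$. As $R^1f_*\QQ=0$, the Leray spectral sequence lifts this section to a class $\xi\in H^2(Y,\QQ)$. Since $L$ is connected, we may subtract a class pulled back from $\PP^1$ and assume that $\xi|_{L\times\PP^1}$ is pulled back from $L$. By \eqref{MV}, $\xi$ then comes from $X$. The claim follows from \eqref{rank}.

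\step3 For each $z$ we construct a subspace $\Lambda_z\subset\QQ^b$ which belongs to a finite list, contains $\lambda$, and consists of degree vectors of admissible classes on $F_z$.

Write the member over $z$ as $\sum m_iS_i$. The sum $\sum m_i$ is bounded by Proposition~\ref{surface}(1). Let $\mathcal V$ be the vector space of the following data:
\begin{itemize}
\item a formal $\QQ$-combination $\xi_i$ of the special curves on $\wt S_i$, for each $i$;
\item a rational number $x_C$ for each curve $C\subset L\cup\Sing F_z$.
\end{itemize}
We require that $\xi_i\cdot\Gamma=0$ if $\Gamma\subset\wt S_i$ is contracted, and that $\xi_i\cdot\Gamma=\deg(\Gamma/C)\,x_C$ if $\Gamma$ maps onto one of the curves $C$. By Proposition~\ref{surface}, this linear system belongs to a finite list. Apply \eqref{MV} to $\coprod\wt S_i\to F_z$. It shows that each element of $\mathcal V$ comes from a class $\xi\in H^2(F_z,\QQ)$, which is unique by Step 1. The class $H$ arises in this way.

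Fix $t\ne z$ close to $z$. On $\wt F_t$, let $\zeta$ be the orthogonal projection of $\xi_t$ to the span of the curves over $L$. Then $\zeta^2$ is a quadratic form in the numbers $x_{L_j}$. It is determined by the intersection matrix of those curves and their degrees over the $L_j$, so it belongs to a finite list. The cycles $F_t$ and $\sum m_iS_i$ are homologous over the disc, so $\xi_t^2=\sum m_i\xi_i^2$. Thus the quadratic form
\[ Q:=\zeta^2-\sum m_i\xi_i^2=-(\xi_t-\zeta)^2 \]
on $\mathcal V$ belongs to a finite list. By Step 1, $Q$ is positive semi-definite, and it vanishes exactly when $\xi$ is admissible. Its zero set is its kernel. We take $\Lambda_z$ to be the image of this kernel in $\QQ^b$.

\step4 We bound the denominators of the normalised degrees. The intersection of all the $\Lambda_z$ belongs to a finite list. By the claim, it equals $\QQ\lambda$. Put
\[ A:=\frac{H}{H\cdot L_1}. \]
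Then the vector $(A\cdot L_j)_j$ belongs to a finite list.

Let $S$ be a component of a member. On $\wt S$, the class $A$ is the unique class in the span of the curves over $L$ with the prescribed degrees on these curves. So it is represented by a combination of special curves whose coefficients belong to a finite list. In particular, a bounded multiple of $A|_{\wt S}$ is numerically an integral divisor, and $A^2\cdot F$ belongs to a finite list.

If a curve $C$ lies in no member, then it meets $F$ outside $L$, where $F$ is Cartier. So $H\cdot C=(F\cdot C)/\tau\ge1/\tau>6$. Therefore $C_0$ lies in a member. By Proposition~\ref{surface}(3), the number $A\cdot C_0\le6/c$ has bounded denominator. Hence
\[ r:=\frac{A\cdot C_0}{A^2\cdot F} \]
belongs to a finite list of positive rational numbers.

\step5 We bound the log discrepancies over the base curves. Write $\pi^*F=W_t+\sum m_EE$, where $t$ is general and $E$ runs over the exceptional divisors. We claim that
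\begin{equation}\label{disc}
a(E,X,0)\le2m_E\quad\text{whenever } H\cdot E\cdot W_t>0.
\end{equation}

Such an $E$ dominates $L_j\times\PP^1$ for some $j$. Work near the generic point of $L_j$. Let $g$ be an equation of a Cartier multiple of $F$. Let $w$ be a regular function which is non-constant on $L_j$. Let $u$ be the pullback of a coordinate on $\PP^1$ with its pole at $t$. The form
\[ \omega=\frac{dg}{g}\wedge du\wedge dw \]
satisfies $\Div_X(\omega)+2F\ge0$. The function $g$ vanishes along $E$, while $u$ and $w$ restrict to algebraically independent functions on $E$. So $\omega$ has a pole of order exactly one along $E$. This gives $-1\ge a(E,X,0)-1-2m_E$, which is \eqref{disc}.

\step6 Let $B=\sum b_iB_i$ with $(X,B)$ lc, and let $B_i'$ be the strict transform of $B_i$ on $W$. The classes $C_0$ and $rA\cdot F$ are numerically equal. Computing on $W_t$, we get
\[ l(X,B)=r\Big(-K_{W_t}\cdot A-\sum_EE\cdot W_t\cdot A-\sum_ib_i\,B'_i\cdot W_t\cdot A\Big)+\delta, \]
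where
\[ \delta=\frac{l(X)}{H^2\cdot F}\sum_Ea(E,X,B)\,H\cdot E\cdot W_t. \]
By Step 4, the intersection numbers in the bracket have bounded denominators. The numbers $B_i'\cdot W_t\cdot A$ are non-negative, and the other terms do not depend on $B$.

We have $0\le a(E,X,B)\le a(E,X,0)$ and $\sum m_E\,H\cdot E\cdot W_t=\tau H^2\cdot F$. So \eqref{disc} gives $0\le\delta\le2\tau\,l(X)\le12\tau$.
\end{proof}

\section{Lengths of threefolds ruled by affine lines}\label{s-ruling}

\begin{definition}
An \emph{affine ruling} of $X\in\cF_c$ consists of a log resolution $\pi\colon W\to X$ and a dense open subset of $W$ which is a $\PP^1$-bundle over a surface, such that a general fibre $\Gamma$ satisfies $\Ex(\pi)\cdot\Gamma=1$. Here $\Ex(\pi)$ is the reduced exceptional divisor. Let $E$ be its component which meets $\Gamma$. The \emph{discrepancy} of the ruling is $a:=a(E,X,0)$. Thus $H\cdot\Gamma=1+a$.
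\end{definition}

\begin{theorem}\label{ruling}
There is $N$ depending only on $c$ such that every $X\in\cF_c$ with an affine ruling of discrepancy $a\le c/2$ has type $(N,a)$.
\end{theorem}

We keep these hypotheses for the rest of the section.

\subsection{The family of rulings}
Let $Z$ be the normalisation of the closure of the family of curves $\pi(\Gamma)$ in the Chow variety of $X$. It is a projective surface. Each $z\in Z$ gives a cycle $\Gamma_z$ of $H$-degree $1+a\le2$. So the sum of the coefficients of $\Gamma_z$ is at most $2/c$.

Blow up $W$ away from the general $\Gamma$, so that there is a morphism $f\colon W\to Z$ which factors through a resolution $\wt Z\to Z$. Then $E\to Z$ is birational. Let $Y\subset X\times Z$ be the image of $W$. Its fibre $Y_z$ has the same support as $\Gamma_z$. If $z$ is a general point of a curve in $Z$, then $f^{-1}(z)$ is a tree of rational curves, and its cycle pushes forward to $\Gamma_z$.

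\begin{lemma}\label{base}
For each curve $P\subset Z$, exactly one prime divisor $S_P$ on $X$ has a strict transform which maps onto $P$. Moreover $\Cl(Z)_\QQ\cong\QQ$.
\end{lemma}

\begin{proof}
The cycles $\Gamma_z$ vary along $P$, so they sweep out at least one such divisor. No divisor on $X$ maps to a point of $Z$, because the fibres $Y_z$ have dimension one.

Let $S\ne S'$ be prime divisors on $X$ which map onto curves $P,P'$. By \eqref{rank}, $mS-m'S'=\Div(\phi)$ for some $m,m'>0$ and some rational function $\phi$. This function has no zeros or poles on the affine line $\Gamma\setminus E$, so $\phi\in\CC(Z)$. Its order along a curve in $Z$ has the same sign as its order along any divisor on $X$ over that curve. Hence $P\ne P'$, and $\Div_Z(\phi)=nP-n'P'$ with $n,n'>0$. Both assertions follow.
\end{proof}

In particular, $Z$ is $\QQ$-factorial of Picard number one. Put
\[ \Sigma:=\{x\in X\mid\dim f(\pi^{-1}(x))>0\}. \]
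The curves in $\Sigma$ are called \emph{fixed}, and $\cC$ denotes the set of fixed curves. Let $z$ be a general point of a curve $P$. The fixed components of $\Gamma_z$ occur in all the cycles over $P$. The other components sweep out $S_P$. They are permuted transitively by monodromy, so they have equal $H$-degree.

Let $G$ be a general member of a very ample linear system on $Z$, and write
\[ \pi^*\pi_*f^*G=f^*G+D. \]
The divisor $D$ is effective, $\pi$-exceptional and independent of the general choice of $G$. Over $Z$ it is numerically a positive multiple of $H$. So it is $f$-nef and contains $E$. A point of $X$ lies on $\pi_*f^*G$ for all general $G$ exactly when it belongs to $\Sigma$. As $|f^*G|$ is free, it follows that
\begin{equation}\label{supp}
\Supp D=\pi^{-1}(\Sigma).
\end{equation}

\begin{lemma}\label{connected}
If $z$ is a general point of a curve $P\subset Z$, then $\Supp D\cap f^{-1}(z)$ is connected.
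\end{lemma}

\begin{proof}
We may assume that $z\in G\cap P$. Consider the smooth surface $f^{-1}(G)$ near the fibre over $z$. There $D$ consists of the section $E$ and of some components of the fibre. It does not contain the whole fibre, because $S_P$ is not exceptional. A connected part $D'$ of $D$ which does not contain the section would satisfy $D\cdot D'=(D')^2<0$. This is impossible because $D$ is $f$-nef.
\end{proof}

\begin{lemma}\label{fixed}
The number of fixed curves is bounded, and each of them is a component of some $\Gamma_z$.
\end{lemma}

\begin{proof}
\step1 We locate the fixed curves. Let $C\in\cC$. By \eqref{supp}, some component $V$ of $D$ maps onto $C$ and has the property that $f$ is non-constant on the general fibre of $V\to C$.

Suppose that $V=E$. The image of $E$ in $C\times Z$ is birational to $Z$. It is not finite over $Z$, since there is no non-constant morphism $Z\to C$. So $C$ lies in some $\Gamma_z$.

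If $V\neq E$, then $f(V)$ is a curve $P$ and $V$ dominates $C\times P$. So $C$ lies in $\Gamma_z$ for all $z\in P$. Call such a curve $P$ \emph{bad}. Each bad curve accounts for at most $2/c$ fixed curves. It remains to bound the number of bad curves.

\step2 Write $K_W+B_W=\pi^*K_X$, and take a general $0\le H_W\sim_\QQ H$ with small coefficients. The sub-pair $(W,B_W+H_W)$ is sub-lc, its log canonical divisor is $\QQ$-linearly trivial, and its boundary is effective on $\Gamma$. The canonical bundle formula \cite[Theorem 3.6]{FG} gives
\[ K_Z+B_Z+M_Z\sim_\QQ0. \]
Here $M_Z$ is the pushforward of a nef divisor, and the generalised pair is lc. The coefficient of a curve $P$ in $B_Z$ is $1-t_P$, where $t_P$ is the lc threshold of $f^*P$ over the generic point of $P$.

The divisor $S_P$ shows that $t_P\le1$. Since $Z$ is a $\QQ$-factorial surface, $(Z,B_Z)$ is an lc pair and $-(K_Z+B_Z)$ is nef. For such a pair, the sum of the coefficients is at most $\dim Z+\rho(Z)=3$ \cite[Corollary 1.3]{BMSZ}. So it is enough to prove that $t_P\le1-c/2$ for every bad curve $P$.

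\step3 Work on $f^{-1}(G)$ near the fibre over $z\in G\cap P$. Let $s$ be a component of this fibre which lies in the strict transform of $S_P$. If $s$ is multiple, then $t_P\le1/2$. Otherwise we can contract all the other components and obtain a smooth $\PP^1$-bundle. The pushforward of the boundary is $(1-a)E+H'$, and the contraction is crepant.

By Lemma~\ref{connected}, the set $\Supp D\cap f^{-1}(z)$ is contracted to the point $e=E\cap s$. As $P$ is bad, this set contains a curve $\ell$ which maps onto a curve in $X$. So the multiplicity of $H'$ at $e$ is at least $H_W\cdot\ell\ge c$. An lc boundary has multiplicity at most two at a smooth point of a surface. Hence $(1-a)+c+t_P\le2$, which gives $t_P\le1-c/2$.
\end{proof}

\subsection{Systems of degrees}
A \emph{system of degrees} consists of rational numbers $x_0$ and $(x_C)_{C\in\cC}$ together with, for each $z\in Z$, a rational number $y^z(C)$ for each component $C$ of $\Gamma_z$. We extend $y^z$ linearly to cycles. The following conditions are imposed at every $z$.
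\begin{enumerate}
\item[(i)] $y^z(\Gamma_z)=x_0$, and $y^z(C)=x_C$ for each fixed component $C$ of $\Gamma_z$.
\item[(ii)] Let $z'$ be a general point of a branch at $z$ of a curve in $Z$. As $z'\to z$, the non-fixed components of $\Gamma_{z'}$ have limit cycles. All these limit cycles have the same value of $y^z$.
\end{enumerate}
The $H$-degrees form a system of degrees.

\begin{lemma}\label{unique}
Every system of degrees is a multiple of the system of $H$-degrees.
\end{lemma}

\begin{proof}
\step1 We realise the system by a divisor in codimension one on $Z$. Let $z$ be a general point of a curve $P$. Give the fixed components of $\Gamma_z$ the degrees $x_C$. Give all the other components one common degree, chosen so that the total is $x_0$. Through $\pi_*$, this assigns monodromy invariant degrees to the components of $f^{-1}(z)$.

By Zariski's lemma, we can add to $x_0E$ a $\QQ$-combination of the divisors over $P$ so as to obtain these degrees. A correction is needed for only finitely many $P$. Let $M$ be the resulting $\QQ$-divisor on $W$.

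\step2 We modify $M$ so that
\begin{equation}\label{deg}
M\cdot\ell=y^z(\pi_*\ell)\quad\text{for all } z\in Z\text{ and all curves }\ell\subset f^{-1}(z).
\end{equation}
Fix $z$. Choose a point which lies on only one component of $Y_z$, and a local function on $Y$ whose restriction to $Y_z$ has an isolated zero there. Over a suitable \'etale neighbourhood $U$ of $z$, the part of its zero scheme through this point is finite over $U$. It is a Cartier divisor on $Y_U$ which meets only the chosen component of $Y_z$. A combination of such divisors has degrees $y^z$ on $Y_z$. Let $M_z$ be its pullback to $W_U$.

The divisor $M-M_z$ has degree zero on the generic fibre, so it is $\QQ$-linearly equivalent to a vertical divisor. By (i) and (ii), it also has degree zero on each component of the general fibre over any curve in $U$ through $z$. After shrinking $U$, Zariski's lemma therefore gives
\[ M-M_z\sim_\QQ\Theta_z+D_z. \]
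Here $D_z$ is supported in $f^{-1}(z)$. The divisor $\Theta_z$ is obtained from a $\QQ$-divisor on $U$ by taking the numerical pullback to $\wt Z_U$ and then the pullback to $W_U$. In particular, $\Theta_z$ has degree zero on all curves over $z$.

We have $D_z=0$ for all but finitely many $z$. Replacing $M$ by $M-\sum D_z$ gives \eqref{deg}.

\step3 We show that $M-\beta f^*G$ is numerically trivial over $X$ for some $\beta\in\QQ$. Extend $x$ linearly to the $1$-cycles supported in $\Sigma$. Let $V$ be a component of $D$ with $\dim f(V)\ge1$. Its image in $X$ is a point or a fixed curve. So $R\mapsto x(\pi_*R)$ is the degree function of a numerical class $x_V$ on $V$. By \eqref{deg} and (i), the class $M|_V-x_V$ has degree zero on the curves contracted by $f$. It follows that
\[ M|_V-x_V\equiv\beta_Vf^*G|_V \]
for some $\beta_V\in\QQ$. For $V=E$, this holds because $E\to Z$ is birational and $\Cl(Z)_\QQ\cong\QQ$. For $V\ne E$, it holds because the Stein factorisation of $V\to f(V)$ is a $\PP^1$-fibration.

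Suppose that $f(V)$ is a curve $P$. By Lemma~\ref{connected}, $V$ is joined to $E$ by a chain of components of $D$ in which consecutive members share a curve dominating $P$. Evaluating on these curves gives $\beta_V=\beta_E=:\beta$.

Now let $R$ be a curve contracted by $\pi$. If $f$ also contracts $R$, then $(M-\beta f^*G)\cdot R=0$ by \eqref{deg}. Otherwise $\pi(R)\in\Sigma$. By \eqref{supp}, $R$ then lies in one of the divisors $V$ above, and the same equality holds.

Since $X$ is $\QQ$-factorial, the negativity lemma shows that $M-\beta f^*G$ is pulled back from $X$. So it is numerically a multiple of $H$. The lemma now follows from \eqref{deg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ruling}]
Put $A:=H/(1+a)$, so that $A\cdot\Gamma=1$.

\step1 We find a bounded $N$ such that $NA$ has integral degree on all components of all the cycles $\Gamma_z$.

Fix $z$, and view (i) and (ii) as linear equations in $x=(x_0,(x_C))$ and $y^z$. The number of unknowns is bounded by Lemma~\ref{fixed}. Each limit cycle in (ii) is at most $\Gamma_z$, so the coefficients are integers of absolute value at most $2/c$. Hence the solution space $\mathcal V_z$ belongs to a finite list. So does its projection $\Lambda_z$ to the $x$-coordinates, and so does $\bigcap_z\Lambda_z$.

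By Lemma~\ref{unique}, this intersection is the line spanned by the $A$-degrees. Since $A\cdot\Gamma=1$, the vector $(A\cdot C)_{C\in\cC}$ belongs to a finite list.

The projection $\mathcal V_z\to\Lambda_z$ is injective. Indeed, an element of its kernel, extended by zero at all other points, is a system of degrees with $x_0=0$. It vanishes by Lemma~\ref{unique}. So the $A$-degrees of the components of $\Gamma_z$ also belong to a finite list.

\step2 We show that $NA\cdot C\in\ZZ$ for every curve $C\subset X$. We may assume that $C$ lies in no $\Gamma_z$. Then $C\not\subset\Sigma$ by Lemma~\ref{fixed}. The normalisation $Y^\nu$ is isomorphic to $X$ over $X\setminus\Sigma$, so $C$ lifts birationally to $Y^\nu$. The lift maps onto a curve $P\subset Z$.

Let $P^\nu$ be the normalisation of $P$, and consider
\[ g\colon Y':=Y^\nu\times_ZP^\nu\to P^\nu. \]
Its fibres are connected and have dimension one. A general fibre is the image of a tree of rational curves under a map with connected fibres, so its first cohomology vanishes. Thus $R^1g_*\ZZ$ has finite support. The Leray spectral sequence gives exact sequences
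\[ H^2(P^\nu,\Bbbk)\to H^2(Y',\Bbbk)\to H^0(P^\nu,R^2g_*\Bbbk)\to0\qquad(\Bbbk=\ZZ\text{ or }\QQ). \]
By Step 1, the image of $NA$ in the last group is integral. Hence $NA=\xi+q\,g^*[\mathrm{pt}]$, where $\xi$ is an integral class and $q\in\QQ$.

The divisor $E$ gives a section of $g$. Its image in $X$ is a point or a fixed curve, so $NA$ has integral degree on it. Therefore $q\in\ZZ$, and $NA\cdot C\in\ZZ$.

\step3 We now have $C_0\equiv\frac kN\pi_*\Gamma$ for an integer $k$ with $1\le k\le N$. Let $B=\sum b_iB_i$ with $(X,B)$ lc, and let $B_i'$ be the strict transform of $B_i$ on $W$. Then
\[ l(X,B)=\frac kN\Big(1-\sum b_i\,B_i'\cdot\Gamma+a(E,X,B)\Big). \]
Since $0\le a(E,X,B)\le a$, the threefold $X$ has type $(N,a)$.
\end{proof}

\section{The ascending chain condition}\label{s-main}

\subsection{Reduction to the three cases}
We first show that the preceding sections cover every sequence in $\cF_c$.

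\begin{lemma}\label{tri}
Let $\eta\in(0,c/6]$ be rational. There is $v$ depending only on $\eta$ such that every $X\in\cF_c$ satisfies one of the following:
\begin{enumerate}
\item $H^3\le v$;
\item $X$ has a pencil whose general member satisfies $H^2\cdot F\le v$;
\item $X$ has an affine ruling of discrepancy at most $3\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi\colon W\to X$ be a log resolution. Take a general $0\le H_W\sim_\QQ H$ with small coefficients, and put
\[ \Delta:=(1-\eta)(\Ex(\pi)+H_W). \]
The pair $(W,\Delta)$ is $\eta$-lc. The divisor $K_W+\Delta$ is not pseudo-effective, since its pushforward to $X$ is numerically $-\eta H$. By \cite{BCHM}, a $(K_W+\Delta)$-MMP ends with a Mori fibre space $W'\to T$.

A general fibre $\Phi$ is an $\eta$-lc Fano variety. If $H'$ is the pushforward of $H_W$, then $-K_\Phi-(1-\eta)H'|_\Phi$ is ample. So the volume of $H'|_\Phi$ is bounded in terms of $\eta$. On a common resolution, the pullback of $H'$ exceeds that of the nef divisor $H_W$ by an effective divisor.

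If $\dim\Phi=3$, this gives (1).

Suppose that $\dim\Phi=2$. By \eqref{rank}, the space $\Pic(W)_\QQ$ is finite-dimensional, so $\Pic^0(W)=0$ and $T\cong\PP^1$. The fibres give a pencil as in (2).

Suppose that $\dim\Phi=1$. The map $W\dashrightarrow W'$ is an isomorphism over a neighbourhood of $\Phi$, so we can view $\Phi$ as a curve $\Gamma\cong\PP^1$ on $W$. Put $n=\Ex(\pi)\cdot\Gamma$. Then
\[ n+H\cdot\Gamma<\frac2{1-\eta}\le2+3\eta. \]
As $H\cdot\Gamma\ge c>3\eta$, we have $n\le1$. If $n=0$, then $\pi(\Gamma)$ is disjoint from the divisor swept out by the fibres over a general curve in $T$. This contradicts $\rho(X)=1$. So $n=1$ and we have an affine ruling. Since $H\cdot\Gamma=1+a$, its discrepancy is at most $3\eta$.
\end{proof}

\begin{proposition}\label{subseq}
Every sequence in $\cF_c$ has a subsequence $(X_j)$ such that $X_j$ has type $(N,\delta_j)$, where $N$ is fixed and $\delta_j\to0$.
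\end{proposition}

\begin{proof}
If the volumes are bounded along a subsequence, apply Theorem~\ref{bounded}. So assume that they tend to infinity.

Suppose that, for some $\eta$, infinitely many terms satisfy Lemma~\ref{tri}(2). Along these terms $\tau(F)=H^2\cdot F/H^3$ tends to zero, and Theorem~\ref{pencil} applies with a fixed $v$.

Otherwise, for every $\eta$, all but finitely many terms satisfy Lemma~\ref{tri}(3). We can then choose a subsequence with affine rulings whose discrepancies tend to zero. Theorem~\ref{ruling} applies, and its constant $N$ depends only on $c$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the lengths $l(X_j,B_j)$ are strictly increasing. Each $X_j$ is an lc Fano threefold with $l(X_j)\ge l(X_j,B_j)$. So all the $X_j$ belong to $\cF_c$ for some $c$. By Proposition~\ref{subseq}, after passing to a subsequence we can write
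\[ l(X_j,B_j)=\frac{k_j-s_j}{N}+\epsilon_j,\qquad0\le\epsilon_j\le\delta_j\to0. \]
Here $k_j$ is the integer of Definition~\ref{type}, and $s_j$ is a finite sum of elements of $I$.

Taking $B=0$ in that definition shows that the $k_j$ are bounded. The finite sums of elements of $I$ form a DCC set. After passing to a further subsequence, $k_j$ is constant, $s_j$ is non-decreasing and $\epsilon_j$ is non-increasing. Then the lengths are non-increasing, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{accum}]
Suppose that $l(X_j)\to\lambda>0$. The $X_j$ belong to $\cF_c$ for some $c$. By Proposition~\ref{subseq}, along a subsequence the distance from $l(X_j)$ to $\frac1N\ZZ$ tends to zero. So $\lambda\in\frac1N\ZZ$. The second assertion follows from Theorem~\ref{bounded} and the bound $l(X)\le6$.
\end{proof}

\end{document}
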